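\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Highly Twisted Knots Have No Hidden Symmetries}
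\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is a universal constant $C$ such that a hyperbolic knot with at least $C$ crossings in each twist region of a prime, twist-reduced diagram has no hidden symmetries. Its commensurability class therefore contains at most three knot complements. Hoffman, Millichap and Worden obtained these conclusions with a threshold that depends on the volume and systole of the associated fully augmented link. Our main tool is a convergence theorem for Dehn fillings that is uniform in the volume, the systole and the number of cusps.

We also show that one long twist region is not enough. There are knots with hidden symmetries that have arbitrarily long twist regions, encircled by arbitrarily short geodesics. This disproves a conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

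Hyperbolic $3$-manifolds that have isometric finite covers are called \define{commensurable}. For knot complements, the study of this relation has been guided by the conjecture of Reid and Walsh that no more than three of them lie in one commensurability class \cite{RW08}. Boileau, Boyer, Cebanu and Walsh \cite{BBCW12} proved this bound in the absence of \define{hidden symmetries}, which are isometries between finite covers that do not descend to the knot complement. One would therefore like to recognize from a diagram that a knot has none.

The figure-eight knot and the two dodecahedral knots have hidden symmetries \cite{NR92}, as do four knots found by DeBlois, Gharagozlou and Hoffman \cite{DGH}. Hidden symmetries have been excluded for the other hyperbolic two-bridge knots \cite{RW08}, and for all but finitely many members of various Dehn filling families \cite{CDM,CDHMMW,Mon}.

The broadest diagrammatic result is due to Hoffman, Millichap and Worden \cite{HMW}. They fix a fully augmented link (FAL) and prove that knots obtained by twisting enough along all of its crossing circles have no hidden symmetries. Their threshold tends to infinity with the number of twist regions, and it also depends on the systole of the FAL complement. They show that neither dependence can be removed from their method. They then ask whether a universal threshold exists, and whether a single long twist region already suffices. They conjecture that both answers are yes.

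\begin{conj}[{\cite[Section 1]{HMW}}]\label{conj:HMW}
Among twist-reduced diagrams of knots with hidden symmetries, the number of crossings in a twist region is universally bounded.
\end{conj}

We answer both questions. Call a knot \define{$C$-highly twisted} if it has a prime, twist-reduced diagram with at least two twist regions, each containing at least $C$ crossings. For $C\ge6$ such a knot is hyperbolic \cite{FP07}. Our main result provides the universal threshold.

\begin{thm}\label{thm:main}
There is a constant $C$ such that no $C$-highly twisted knot complement has hidden symmetries.
\end{thm}

The proof uses a compactness argument, and we do not compute a value of $C$. Together with \cite{BBCW12}, the theorem controls the commensurability classes of these knots.

\begin{cor}\label{cor:comm}
For some constant $C$, the commensurability class of every $C$-highly twisted knot complement contains at most three knot complements. It contains only one if the knot is not fibered, or if there are at least four twist regions and no non-trivial symmetry acts freely on the cusp.
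\end{cor}

The answer to the second question is no.

\begin{thm}\label{thm:example}
For every $m\ge1$ there is a hyperbolic knot with hidden symmetries that has a diagram with a twist region of at least $m$ crossings, whose crossing circle is isotopic to a closed geodesic of length less than $1/m$.
\end{thm}

The diagram can be made twist-reduced, so Conjecture~\ref{conj:HMW} is false. The short geodesic is the substance of this theorem. Crossings in one part of a diagram can be undone by crossings elsewhere (see the remark that ends Section~\ref{sec:example}), whereas the twisting in our examples is visible in the hyperbolic metric.

\subsection{Dehn filling results}
The effective filling theorems of \cite{FPS}, which are used in \cite{HMW}, need the sum of the inverse squares of the normalized slope lengths to be small. This fails when many cusps are filled along slopes of bounded length. In Theorem~\ref{thm:filling} we assume only that each slope is long. We conclude that the filled and unfilled manifolds are geometrically close near every point outside a set of small relative volume.

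The exceptional set does no harm, because hidden symmetries spread the geometry seen near one crossing disk along the whole knot. In the limit this forces a volume of at least $10v_0$ per twist region, where $v_0$ is the volume of the regular ideal tetrahedron. That is exactly the upper bound of Agol and D.~Thurston, and the case of equality is ruled out by a parity argument.

\subsection{Paper Organization}
Section~\ref{sec:background} collects the facts we need about FALs, Dehn filling and rigid cusps. The uniform filling theorem is proved in Section~\ref{sec:filling}. In Section~\ref{sec:hidden} we apply it to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:comm}. Section~\ref{sec:example} constructs the knots of Theorem~\ref{thm:example}.

\section{Background}\label{sec:background}

All $3$-manifolds and $3$-orbifolds are orientable, and hyperbolic ones have finite volume. We use coordinates $(z,h)\in\CC\times\RR_{>0}$ on $\HH^3$, write $H_\infty=\{h\ge1\}$, and set $\omega=e^{2\pi i/3}$.

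\subsection{Fully Augmented Link Complements}
We follow \cite{FP07} for the definitions of twist regions and of prime and twist-reduced diagrams. Surround each twist region of a knot by a \define{crossing circle}, which bounds a \define{crossing disk} punctured twice by the knot. The complement $N$ of the knot and these circles is the associated FAL complement. The cusp of $N$ that comes from the knot is the \define{planar cusp}, and filling the others recovers the knot complement.

\begin{thm}[{\cite{FP07}, \cite[Appendix]{Lac04}; see also \cite[Section 2.1]{HMW}}]\label{thm:FAL}
Suppose the diagram is prime and twist-reduced, with $t\ge2$ twist regions. Then $N$ is hyperbolic and $\vol(N)\le10v_0(t-1)$. Its cusps have neighborhoods with embedded, disjoint interiors such that:
\begin{enumerate}
\item each crossing disk is a totally geodesic thrice-punctured sphere, in which the neighborhoods cut off three mutually tangent cusps bounded by horocycles of length $2$;
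\item the filling slope at a twist region with $c$ crossings has length at least $\sqrt{1+c^2}$.
\end{enumerate}
\end{thm}

The simple geodesic joining the two planar punctures of a crossing disk is its \define{seam}. It lies in the closed planar cusp neighborhood. A \define{foot} is an oriented seam, so there are $2t$ feet.

Write $N=\HH^3/\Delta$. We say that $\Delta$ is \define{normalized at a foot} if $H_\infty$ covers the planar cusp neighborhood, the foot lifts to the geodesic from $\infty$ to $0$, and its crossing disk lifts to the vertical plane over $\RR$. The horoballs of diameter $1$ centered at even integers then cover the planar cusp neighborhood, and those at odd integers cover a crossing circle cusp neighborhood. The group $\Delta$ contains the meridians
\[
a(z)=z+2,\qquad b(z)=z/(2z+1),
\]
and $ab^{-1}$ is a parabolic fixing $1$.

The \define{column} of the foot is the image in $N$ of $\{|z|<1/2,\ 1<h<2\}$. Since the horoballs do not overlap, the $2t$ columns are embedded and disjoint. Each has volume $3\pi/32$.

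\subsection{Long Dehn Fillings}
Let $M$ be obtained from a hyperbolic manifold $N=\HH^3/\Delta$ by filling some of its cusps. We call the filling \define{$\ell$-long} if all slopes have length at least $\ell$, measured on cusp neighborhoods with embedded, disjoint interiors.

\begin{thm}[{\cite[Theorem 1.1]{FKP08}}]\label{thm:FKP}
If the filling is $\ell$-long with $\ell>2\pi$, then $M$ is hyperbolic and $\vol(M)\ge(1-(2\pi/\ell)^2)^{3/2}\vol(N)$.
\end{thm}

We write $M=\HH^3/\Gamma$ and let $\rho\colon\Delta\to\Gamma$ be induced by inclusion.

\begin{lem}\label{lem:2pi}
Suppose $\ell>4\pi$.
\begin{enumerate}
\item The map $\rho$ takes each filled cusp group onto an infinite cyclic loxodromic group, and each unfilled cusp group isomorphically onto a cusp group.
\item If $\gamma\in\Delta$ is loxodromic with translation length less than $\log2$, then $\rho(\gamma)$ is loxodromic.
\item Distinct oriented geodesics of $N$ that join unfilled cusps and miss the interiors of the filled cusp neighborhoods are not properly homotopic in $M$.
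\end{enumerate}
\end{lem}

\begin{proof}
Retract the filled cusp neighborhoods by a distance $\log2$. The slopes still have length greater than $2\pi$. The Gromov--Thurston $2\pi$ theorem \cite{BH96} gives a complete metric of pinched negative curvature on $M$. It is unchanged outside the smaller neighborhoods, and the cores of the filling are geodesics. A closed geodesic of $N$ shorter than $\log2$ misses the smaller neighborhoods, since it cannot be contained in one of the original ones. In the new metric no closed geodesic is null-homotopic or peripheral, and a proper homotopy class of lines contains at most one geodesic. The three statements follow.
\end{proof}

\subsection{Rigid Cusps}
An orbifold cusp is \define{rigid} if its cross-section is $\Sph^2(3,3,3)$, $\Sph^2(2,3,6)$ or $\Sph^2(2,4,4)$. A knot complement with hidden symmetries covers an orbifold with a rigid cusp \cite[Proposition 9.1]{NR92}, and the third type does not occur \cite[Theorem 1.1]{Hof22}. We use these results in the following form.

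\begin{thm}\label{thm:rigid}
If a knot complement $\HH^3/\Gamma$ has hidden symmetries, then $\Gamma$ has finite index in a lattice $G<\PSL_2(\CC)$ whose cusp group contains a rotation of order $3$.
\end{thm}

We also need the orbifold version of the J{\o}rgensen--Thurston theory.

\begin{thm}[{\cite[Sections 4--5]{DM94}}]\label{thm:DM}
If hyperbolic $3$-orbifolds of bounded volume converge geometrically to an orbifold $\mathcal Q$, then all but finitely many are obtained from $\mathcal Q$ by Dehn filling a (possibly empty) set of non-rigid cusps.
\end{thm}

Filling one cusp divides the orbifold fundamental group by the normal closure of one element.

\section{The geometry of long fillings}\label{sec:filling}

In this section we prove the following theorem. It makes no assumption on the volumes, the systoles or the numbers of cusps.

\begin{thm}\label{thm:filling}
Let $M_j=\HH^3/\Gamma_j$ be an $\ell_j$-long filling of $N_j=\HH^3/\Delta_j$, where $\ell_j\to\infty$, and let $\rho_j\colon\Delta_j\to\Gamma_j$ be the induced map. There are sets $E_j\subset N_j$ with $\vol(E_j)/\vol(N_j)\to0$ that have the following property. Suppose the $\Delta_j$ are conjugated so that, for each $j$, some point of $N_j\setminus E_j$ has a lift in a fixed compact subset of $\HH^3$. Then the $\Gamma_j$ can be conjugated by isometries of $\HH^3$ so that:
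\begin{enumerate}
\item $\rho_j(\gamma_j)\gamma_j^{-1}\to1$ for every bounded sequence $\gamma_j\in\Delta_j$;
\item for every bounded sequence $g_j\in\Gamma_j$ there is a bounded sequence $\gamma_j\in\Delta_j$ with $g_j=\rho_j(\gamma_j)$ for all large $j$.
\end{enumerate}
\end{thm}

The proof comes at the end of the section. It uses the natural map of Besson, Courtois and Gallot \cite{BCG95}. This map was applied to representations of cusped manifolds by Francaviglia and Klaff \cite{FK06}, and to representations of almost maximal volume of a fixed manifold by Francaviglia and Savini \cite{FS20}. We include the estimates, since we need them to be independent of the manifold.

\subsection{The natural map}
Fix an $\ell$-long filling $M$ of $N$ with $\ell>4\pi$. Since $\Delta$ is a lattice and $\rho$ is non-elementary, there is a measurable $\rho$-equivariant map $\varphi\colon\partial\HH^3\to\partial\HH^3$, defined almost everywhere \cite{BM96}. Let $\nu_x$ be the visual probability measure from $x\in\HH^3$ and put $\sigma_x=\varphi_*\nu_x$. This measure has no atoms. Otherwise, ergodicity of $\Delta$ on pairs of boundary points would make $\varphi$ essentially constant, and $\Gamma$ would fix a point.

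Let $F(x)$ be the \define{barycenter} of $\sigma_x$. This is the unique point at which the unit vectors pointing to the boundary have $\sigma_x$-average zero. Equivalently, it minimizes the $\sigma_x$-average of the Busemann functions, which is proper and has positive definite Hessian. The barycenter depends continuously on the non-atomic measure in the weak topology. The map $F$ is $\rho$-equivariant, and it is smooth by the implicit function theorem. It descends to a map $f\colon N\to M$.

Fix $o\in\HH^3$ and identify $\partial\HH^3$ with the unit sphere in $T_o\HH^3=\RR^3$.

\begin{lem}\label{lem:jac}
We have $|\Jac F|\le1$ everywhere. For every $\eta>0$ there is a $\delta>0$, independent of $N$ and $M$, such that if $F(o)=o$ and $|\Jac F(o)|\ge1-\delta$, then $\int|\varphi(\theta)-R\theta|^2\,d\nu_o<\eta$ for some $R\in\mathrm O(3)$.
\end{lem}

\begin{proof}
After composing with isometries, we may work at $o$ and assume $F(o)=o$. Put
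\[
Q=\int\varphi(\theta)\varphi(\theta)^{\mathsf T}d\nu_o,\qquad A=\int\varphi(\theta)\,\theta^{\mathsf T}d\nu_o .
\]
The Busemann function of $\xi$ has gradient $-\xi$ and Hessian $I-\xi\xi^{\mathsf T}$ at $o$. The density $d\nu_x/d\nu_o(\theta)$ has gradient $2\theta$ at $x=o$. Differentiating the barycenter equation therefore gives $(I-Q)\,dF=2A$. Since $\int\theta\theta^{\mathsf T}d\nu_o=I/3$, the Cauchy--Schwarz inequality gives $AA^{\mathsf T}\le Q/3$.

If $Q$ is singular, the Jacobian vanishes. Otherwise let $s_1=1,s_2,s_3$ be the elementary symmetric functions of the eigenvalues of $Q$. Then $\det(I-Q)=s_2-s_3$ and $s_2^2\ge3s_3$, so
\[
|\Jac F(o)|\le\frac{8\sqrt{s_3/27}}{s_2-s_3}\le\frac89\cdot\frac{s_2}{s_2-s_3}=\frac{8/9}{1-1/\tr Q^{-1}}\le1 .
\]
The last step uses $\tr Q^{-1}\ge9$.

If $|\Jac F(o)|$ is close to $1$, then $\tr Q^{-1}$ is close to $9$, so $Q$ is close to $I/3$. The operator norm of $3A$ is then at most slightly more than $1$, and $|\det3A|$ is close to $1$. Hence $3A$ is close to some $R\in\mathrm O(3)$. Finally, $\int|\varphi(\theta)-R\theta|^2d\nu_o=2-2\tr(AR^{\mathsf T})$.
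\end{proof}

\begin{lem}\label{lem:onto}
The image of $f$ has full measure in $M$.
\end{lem}

\begin{proof}
Fix a cusp group of $\Delta$. By Lemma~\ref{lem:2pi}, it contains an element $\gamma$ such that $g=\rho(\gamma)$ is loxodromic if the cusp is filled, and parabolic otherwise. Let $x$ go deep into the corresponding horoball. Then $d(x,\gamma x)\to0$, so $\|g_*\sigma_x-\sigma_x\|\to0$ in total variation. If the translates of a set $S$ by the powers of $g^m$ are disjoint, then for every $k\ge1$,
\[
1\ge k\,\sigma_x(S)-k^2m\,\|g_*\sigma_x-\sigma_x\|.
\]
Thus for fixed $m$ we have $\sigma_x(S)\to0$, uniformly over all such $S$.

Suppose that $g(z)=z+1$ and that $F(x)=(z,h)$ with $h\le h_0$. Take $S$ to be the disk of radius $10h_0$ about $z$. Every unit vector at $F(x)$ that points to the complement of $S$ has upward component greater than $1/2$. This contradicts the barycenter equation once $x$ is deep enough. So $f$ is proper on the unfilled cusps.

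Suppose instead that $g$ has axis $(0,\infty)$ and that $F(x)$ is at distance at least $r>0$ from the axis. Rescale so that $F(x)$ lies on the unit hemisphere, and take $S=\{1/L\le|z|\le L\}$. The unit vectors from $F(x)$ to $0$ and $\infty$ have component at least $\tanh r$ toward the axis. The two components of the complement of $S$ have visual diameter $O(1/L)$ from $F(x)$. For $L=L(r)$ large, we again contradict the barycenter equation once $x$ is deep enough.

Now truncate the filled cusps so deeply that $F$ takes each truncating horosphere into the $r$-neighborhood of the corresponding axis. That neighborhood is convex, so the truncated map extends over the filling solid tori, with values within $r$ of the closed geodesics homotopic to their cores. The resulting map $M\to M$ is properly homotopic to the identity, by the straight-line homotopy. It is therefore onto. Letting $r\to0$ shows that $f(N)$ contains the complement of finitely many closed geodesics.
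\end{proof}

\subsection{Proof of Theorem~\ref{thm:filling}}

\begin{proof}
By Theorem~\ref{thm:FKP}, $\vol(M_j)\ge(1-\delta_j)\vol(N_j)$ for some positive $\delta_j\to0$. Let $\varphi_j$, $F_j$ and $f_j$ be as above, and let $m_j(y)$ be the number of preimages of $y$ under $f_j$. Then $m_j\ge1$ almost everywhere and $\int m_j=\int|\Jac f_j|\le\vol(N_j)$. Hence
\[
\int_{N_j}(1-|\Jac f_j|)\le\delta_j\vol(N_j),\qquad\int_{M_j}(m_j-1)\le\delta_j\vol(N_j).
\]
Let $Z_j=f_j^{-1}\{m_j\ge2\}$. By the area formula $\int_{Z_j}|\Jac f_j|\le2\int(m_j-1)$, so $\vol(Z_j)\le3\delta_j\vol(N_j)$. Define
\[
E_j=Z_j\cup\{|\Jac f_j|<1-\sqrt{\delta_j}\}.
\]
Its relative volume is at most $3\delta_j+\sqrt{\delta_j}$.

Conjugating both groups by one bounded sequence does not affect (1) or (2). So we may assume that $o$ projects to a point outside $E_j$. Conjugate $\Gamma_j$ so that $F_j(o)=o$, and then by the orthogonal map from Lemma~\ref{lem:jac}. Now $\varphi_j$ converges in measure to the identity.

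Suppose $\gamma_j\in\Delta_j$ converges to $\gamma$ along a subsequence. Then $\rho_j(\gamma_j)\varphi_j=\varphi_j\gamma_j$ converges in measure to $\gamma$. Along a further subsequence there are three distinct points $\theta$ with $\varphi_j(\theta)\to\theta$ and $\rho_j(\gamma_j)\varphi_j(\theta)\to\gamma(\theta)$. This forces $\rho_j(\gamma_j)\to\gamma$, and (1) follows.

If $x_j\to x$, then $(\varphi_j)_*\nu_{x_j}\to\nu_x$ weakly. So $F_j$ converges to the identity uniformly on compact sets. Let $g_j\in\Gamma_j$ be bounded. By a degree argument on a large ball, there is a bounded sequence $x_j$ with $F_j(x_j)=g_j(o)$ for large $j$. The projections of $x_j$ and $o$ have the same image under $f_j$, and the projection of $o$ is not in $Z_j$. Thus $x_j=\gamma_j(o)$ for a bounded sequence $\gamma_j\in\Delta_j$. Then $\rho_j(\gamma_j)(o)=g_j(o)$, and (2) follows because $\Gamma_j$ acts freely.
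\end{proof}

\section{Hidden symmetries and highly twisted knots}\label{sec:hidden}

Throughout this section we suppose that Theorem~\ref{thm:main} is false. For each large $j$ there is then a $j$-highly twisted knot whose complement $M_j=\HH^3/\Gamma_j$ has hidden symmetries. Let $t_j$ be its number of twist regions and $N_j=\HH^3/\Delta_j$ its FAL complement. Let $G_j>\Gamma_j$ be the lattice from Theorem~\ref{thm:rigid}. The fillings are $j$-long, so Theorem~\ref{thm:filling} provides sets $E_j$.

We will identify the limit of the horoball patterns of the $M_j$, and then the limit of their Ford domains. The contradiction is reached in Section~\ref{sec:proof}. We pass to subsequences freely.

\subsection{A limiting horoball packing}
Call a foot of $N_j$ \define{good} if its column is not contained in $E_j$. Since $\vol(N_j)\le10v_0t_j$,
\begin{equation}\label{eq:good}
\text{the number of good feet is }(2-o(1))\,t_j .
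\end{equation}
Normalize $\Delta_j$ at a good foot, and conjugate $\Gamma_j$ and $G_j$ as in Theorem~\ref{thm:filling}. The parabolics $\rho_j(a)$ converge to $a$. After a further conjugation tending to the identity, we have $\rho_j(a)=a$.

For a parabolic $g$, let $H(g)$ be the horoball on whose boundary $g$ translates a distance $2$. It depends continuously on $g$. If $H(g_j)$ converges, then a subsequence of $g_j$ converges to a parabolic. The families $\Delta_jH_\infty$ and $\cH_j=\Gamma_jH_\infty$ consist of the horoballs $H(g)$ for the meridians $g$ of the knot in $\Delta_j$ and in $\Gamma_j$, respectively.

We may assume that $\Delta_jH_\infty$ converges to a family $\cH$. This means that every member of $\cH$ is a limit of members of $\Delta_jH_\infty$, and that every subsequential limit belongs to $\cH$. The members of $\cH$ have disjoint interiors. They include $H_\infty$ and the horoballs of diameter $1$ at the even integers. They do not overlap the horoballs of diameter $1$ at the odd integers.

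\begin{lem}\label{lem:limit}
The families $\cH_j$ also converge to $\cH$, and distinct members of $\cH_j$ cannot converge to the same horoball.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:filling}(1), every member of $\cH$ is a limit of members of $\cH_j$. Conversely, let $g_j\in\Gamma_j$ be meridians that converge to a parabolic $g$ along a subsequence. By both parts of that theorem, $g_j=\rho_j(\gamma_j)$ with $\gamma_j\to g$. The translation length of $\gamma_j$ tends to zero, and $\rho_j(\gamma_j)$ is parabolic. By Lemma~\ref{lem:2pi}, $\gamma_j$ eventually lies in a planar cusp group, and is a meridian there. Hence $H(g)\in\cH$.

By the Shimizu--Leutbecher lemma, the members of $\cH_j$ other than $H_\infty$ have diameter at most $4$. So the signed distance between distinct members is at least $-\log4$, which gives the last assertion.
\end{proof}

Let $P_j$ be the stabilizer of $\infty$ in $G_j$. Since $M_j$ has one cusp, $G_j=\Gamma_jP_j$, and so $G_j$ preserves $\cH_j$. The group $P_j$ contains $a$ and a rotation of order $3$. It therefore contains the group $T$ of translations by $2\ZZ[\omega]$.

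A sequence $g_j\in G_j$ that tends to the identity is eventually trivial, because by Lemma~\ref{lem:limit} it eventually fixes three members of $\cH_j$. So we may assume that the $G_j$ converge geometrically to a discrete group $G$, which preserves $\cH$. The action of $G$ on $\cH$ is transitive: if $g_jH_\infty$ converges, then $g_j$ can be made bounded by multiplying on the right by elements of $T$. The stabilizer $P$ of $H_\infty$ in $G$ contains $T$. It also contains a limit $r(z)=\omega z+u$ of rotations in $P_j$.

\subsection{Order 3 symmetries}
Let $\cA$ be the set of centers of the members of $\cH$ of diameter $1$, and let $\cC=P(2\ZZ+1)$. Both sets are $P$-invariant. If a member of $\cH$ has center $z\in\CC$ and diameter $d$, then the disjointness properties of $\cH$ give
\begin{equation}\label{eq:disjoint}
|z-w|\ge\sqrt d\qquad\text{for all }w\in\cC\cup(\cA\setminus\{z\}).
\end{equation}
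The two patterns in the next proof are those found for exact FAL packings in \cite[Section 3.1]{HMW}.

\begin{lem}\label{lem:pattern}
The group $P$ contains $z\mapsto\omega z$, and $\cA=2\ZZ[\omega]$ and $\cC\supset\ZZ[\omega]\setminus2\ZZ[\omega]$. Every member of $\cH$ centered in $\CC\setminus\cA$ has diameter at most $1/3$.
\end{lem}

\begin{proof}
The lines $\RR$ and $r(\RR)$ cross at an angle $\pi/3$. Choose integers $m,m'$ such that $m$ and $r(m')$ are within $1/2$ of the crossing point. Then $v=r(m')-m$ satisfies $|v|\le\sqrt3/2$. By \eqref{eq:disjoint}, $m$ and $m'$ have the same parity.

Suppose both are odd. Then $m,r(m')\in\cC$, while $m\pm1$ and $r(m')\pm\omega$ lie in $\cA$. By \eqref{eq:disjoint}, $v$ is at distance at least $1$ from each of $\pm1,\pm\omega,\pm\omega^2$. Since $|v|<1$, this forces $v=0$. Composing $r$ with powers of $a$, we may assume that $r$ fixes $1$.

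Let $r_j\in P_j$ be rotations of order $3$ converging to $r$. The loxodromics $e_j=\rho_j(ab^{-1})$ converge to the parabolic $e=ab^{-1}$, which fixes $1$ and so commutes with $rer^{-1}$. The commutator of $e_j$ and $r_je_jr_j^{-1}$ tends to the identity, and hence is eventually trivial. Thus $r_j$ preserves the axis of $e_j$. Having order $3$, it fixes both endpoints, so it commutes with $e_j$. Then $r$ commutes with $e$, which is impossible for a rotation and a parabolic.

Hence $m$ and $m'$ are even, and $v=0$ by \eqref{eq:disjoint}. Composing $r$ with powers of $a$ gives $z\mapsto\omega z$. Since $1,\omega,\omega^2$ represent the non-zero classes modulo $2$, we obtain the claim about $\cC$. Also $\cA\supset2\ZZ[\omega]$. Every point of $\CC$ is within $1/\sqrt3$ of $\ZZ[\omega]$, so \eqref{eq:disjoint} gives the remaining claims.
\end{proof}

It follows that for large $j$, the members of $\cH_j\setminus\{H_\infty\}$ of diameter greater than $1/2$ form a single $T$-orbit. Thus $T$ is the whole translation subgroup of $P_j$. In particular it contains the cusp group $\Lambda_j=\Gamma_j\cap P_j$. Put $n_j=[T:\Lambda_j]$.

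\begin{lem}\label{lem:count}
We have $n_j\ge(2-o(1))\,t_j$.
\end{lem}

\begin{proof}
The number $n_j$ counts the $\Lambda_j$-orbits in $\cH_j\setminus\{H_\infty\}$ of diameter greater than $1/2$. Each foot determines a proper homotopy class in $M_j$, and hence a $\Lambda_j$-orbit of horoballs. Distinct feet determine distinct orbits, by Lemma~\ref{lem:2pi}(3).

Apply Theorem~\ref{thm:filling}(1) at an arbitrary sequence of good feet. The horoballs $H(\rho_j(a))$ and $H(\rho_j(b))$ at the two ends converge to a tangent pair. So the diameters associated to good feet tend to $1$, uniformly since the sequence was arbitrary. Now use \eqref{eq:good}.
\end{proof}

\subsection{Volume}\label{sec:volume}
The set $\ZZ[\omega]\setminus2\ZZ[\omega]$ is the vertex set of a tiling of $\CC$ by regular hexagons and equilateral triangles. The hexagons are centered at the points of $2\ZZ[\omega]$, and each edge separates a hexagon from a triangle. Let $\Omega\subset\HH^3$ be the union of the ideal pyramids with apex $\infty$ over these tiles.

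This is an ideal polyhedron whose faces are regular ideal hexagons and ideal triangles. All of its dihedral angles are $\pi/6+\pi/3=\pi/2$. Modulo $T$ it consists of two regular ideal tetrahedra and one hexagonal pyramid. In terms of the Lobachevsky function $\mathcal L$, we have $v_0=2\mathcal L(\pi/6)$, and the pyramid has volume $6\mathcal L(\pi/6)$. Hence
\[
\vol(\Omega/T)=5v_0 .
\]

Let $\Omega_j$ be the set of points whose signed distance to $H_\infty$ is no larger than that to any other member of $\cH_j$. Define $\Omega_\infty$ in the same way using $\cH$. These sets are closed and convex. Each is obtained by removing, for every horoball of center $z$ and diameter $d$ in the family, the open half-ball of radius $\sqrt d$ about $z$.

\begin{prop}\label{prop:ford}
We have $\Omega_\infty=\Omega$.
\end{prop}

\begin{proof}
By \eqref{eq:disjoint}, $\Omega_\infty$ contains the vertical geodesic over each point of $\cC$. By convexity it contains $\Omega$.

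On the other hand, $\Omega_j/\Lambda_j$ is a Ford domain for $M_j$, so
\[
n_j\vol(\Omega_j/T)=\vol(M_j)\le\vol(N_j)\le10v_0t_j .
\]
Lemma~\ref{lem:count} gives $\vol(\Omega_j/T)\le5v_0+o(1)$. By Lemma~\ref{lem:limit}, each interior point of $\Omega_\infty$ lies in $\Omega_j$ for all large $j$. Fatou's lemma now gives $\vol(\Omega_\infty/T)\le5v_0=\vol(\Omega/T)$. Since $\Omega$ is closed and $\Omega_\infty$ is the closure of its interior, the two sets are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
The last step is a cusp-killing argument, of the kind used in \cite{BBCW12} and \cite[Section 3.2]{HMW}; compare also \cite[Proposition 6.3]{Mon}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ford} and the transitivity of $G$ on $\cH$, the Voronoi cells of $\cH$ are the $G$-translates of $\Omega$. They tile $\HH^3$ face to face, with no finite vertices. Four faces meet along each edge, and they are alternately hexagons and triangles.

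Given $g\in G$, count modulo $2$ the hexagons and the triangles crossed by a generic path from $\Omega$ to $g\Omega$. A small loop around an edge crosses two of each, so the counts do not depend on the path. They define a homomorphism
\[
\chi\colon G\to\ZZ/2\times\ZZ/2 .
\]
It is trivial on $P$, and it is onto because $G$ is transitive on cells.

Every cusp of $\HH^3/G$ is represented by an ideal vertex of $\Omega$, and $P$ is transitive on the vertices other than $\infty$. So $\HH^3/G$ has at most one cusp besides its rigid cusp at $\infty$. The orbifolds $\HH^3/G_j$ have volume at most $\vol(\Omega_j/T)$, which is bounded. By Theorem~\ref{thm:DM}, for large $j$ the group $G_j$ is the quotient of $G$ by the normal closure of a single element $s_j$, and $P$ maps onto a cusp group of $G_j$.

Hence $\chi$ induces a surjection from $G_j$ onto the non-trivial group $(\ZZ/2\times\ZZ/2)/\langle\chi(s_j)\rangle$, and this surjection kills $P_j$. It also kills $\Gamma_j$, since a knot group is generated by conjugates of the meridian $a\in P_j$. But $G_j=\Gamma_jP_j$. This contradiction proves the theorem.
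\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comm}]
Take $C\ge6$ as in Theorem~\ref{thm:main}. By \cite[Theorem 1.4]{BBCW12}, the knot complements in the class are cyclically commensurable and there are at most three. Suppose there is more than one. Then the knot is fibered \cite[Theorem 1.7]{BBCW12}. If moreover no non-trivial symmetry acts freely on the cusp, then the knot has a non-trivial lens space filling \cite[Proposition 4.13]{BBCW12}. This is impossible when there are at least four twist regions \cite[Corollary 1.8]{FP07}.
\end{proof}

\section{Hidden symmetries and a single long twist region}\label{sec:example}

We now prove Theorem~\ref{thm:example}. The figure-eight knot complement covers a rigid cusped orbifold, and we will twist that orbifold along a curve $c$ that has a crossing circle among its lifts. The twisting along the other lifts might change the ambient $3$-sphere. To cancel it, we twist in the opposite direction along a second curve $c'$. The lifts of $c'$ will be parallel to those of $c$ in $\Sph^3$, but not in the knot complement.

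\subsection{Excellent manifolds}
A compact connected $3$-manifold with non-empty boundary is \define{excellent} if it is irreducible, boundary-irreducible, atoroidal and anannular, and is not a ball. By Thurston's hyperbolization theorem, this means that it is hyperbolic, with cusps at its boundary tori and with the rest of its boundary totally geodesic. The property therefore passes to finite covers. A graph or $1$-manifold is called excellent if its exterior is.

\begin{thm}[{Myers \cite[Theorem 1.1 and Lemma 2.1]{Mye93}}]\label{thm:myers}\
\begin{enumerate}
\item A non-empty proper $1$-manifold in a compact connected $3$-manifold, meeting each boundary sphere at least twice, is homotopic rel boundary to an excellent one.
\item Suppose that a connected manifold with boundary is obtained by gluing excellent manifolds along subsurfaces of their boundaries. If each component of the gluing surface has negative Euler characteristic, and no component of the rest of their boundaries is a disk, then the result is excellent.
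\end{enumerate}
\end{thm}

\begin{thm}[{Kawauchi \cite[Theorem 1.1]{Kaw89}}]\label{thm:kawauchi}
Let $J$ be a union of at least two disjoint proper arcs in a ball. There is an excellent union of arcs $J^*$ with the same endpoints such that $J^*$ and $J$ become isotopic rel boundary whenever corresponding arcs are deleted, one from each.
\end{thm}

In particular, we may take $J^*$ to differ from $J$ in only one arc, chosen in advance.

\subsection{A crossing circle for the figure-eight knot}
Let $K_0$ be the figure-eight knot. Its group $\Gamma_0$ is generated by the meridians $z\mapsto z+1$ and $z\mapsto z/(1-\omega z)$, and has index $12$ in $G_0=\PSL_2(\ZZ[\omega])$ \cite{Ril75}. Let $p\colon\Sph^3\setminus K_0\to\orb=\HH^3/G_0$ be the covering. The cusp of $\orb$ has type $\Sph^2(3,3,3)$.

The group $G_0$ preserves the tessellation by regular ideal tetrahedra whose edges at $\infty$ lie over $\ZZ[\omega]$. It is transitive on edges, and the tessellation descends to the usual two tetrahedra of $\Sph^3\setminus K_0$. Let $\widetilde X$ be a $G_0$-invariant union of small horoballs at the vertices and thin tubes around the edges. Put $X=\widetilde X/\Gamma_0$ and $V=X\cup K_0$, and let $W$ be the closure of $\Sph^3\setminus V$.

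\begin{lem}\label{lem:circle}
There is a disk $R\subset p(\partial V)$ with two cone points, whose preimage is a union of annuli $R_1,\dots,R_k$, such that:
\begin{enumerate}
\item each boundary curve of $R_1$ covers $\partial R$ once, and the core of $R_1$ bounds a proper disk $D\subset V$ that meets $K_0$ twice;
\item $X\setminus p^{-1}(R)$ has a complete finite-volume hyperbolic metric with totally geodesic boundary $\Sigma=\partial V\setminus p^{-1}(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
The faces of the tessellation meet the horospherical part of $\partial\widetilde X$ in \emph{segments}. On the horosphere at $\infty$ these lie over the edges of the triangular lattice, and $G_0$ permutes the unoriented segments simply transitively.

Six segments arrive at each end of the tube around $(0,\infty)$, at the angles $\arg z\in\frac\pi3\ZZ$. Join the point at angle $\theta$ at the top to the point at angle $\theta+\pi/3$ at the bottom by a \emph{helix} of constant slope. The stabilizer of the tube consists of the maps $z\mapsto\omega^iz$ and $z\mapsto-\omega^i/z$. It preserves the set of six helices, and each helix is reversed by one of the three half-turns.

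The segments and the translates of the helices thus form an invariant $1$-manifold. Its quotient is an arc between two cone points of order $2$, made of one segment and two half-helices. Let $R$ be a regular neighborhood of this arc. Then $\partial R$ runs alongside two segments and two helices in total.

The meridian $z\mapsto z+1$ identifies the segments at angles $0$ and $\pi$ at the top of the tube. The other generator fixes $0$ and takes $\infty$ to $e^{\pi i/3}$. So it identifies the segments at angles $\pi/3$ and $4\pi/3$ at the bottom. These two segments and the two helices between them form a closed curve in $\partial V$. Let $R_1$ be the annulus around it. Each boundary curve of $R_1$ covers $\partial R$ once.

The two helices bound a twisted band in the tube. Each end of the band completes a segment to a meridian of $K_0$. The two meridians are disjoint, since $\Gamma_0$ is torsion-free and so does not identify the two ends of the tube. Adding two meridian disks to the band gives $D$.

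For (2), cut $X\setminus p^{-1}(R)$ along the middle disks of the tubes. The result is a copy of $\Omega/2\Lambda_0$, where $\Omega$ is the polyhedron of Section~\ref{sec:volume} and $\Lambda_0\subset\ZZ[\omega]$ is the cusp lattice of $\Gamma_0$. The cut disks become the hexagons, the deleted strips become the ideal vertices in $\CC$, and the pieces of $\Sigma$ become the triangles. The hexagons are regular, so they can be reglued by isometries. These isometries match up small horoballs of equal diameter at the vertices, so the metric is complete. The dihedral angles are right, so $\Sigma$ is totally geodesic.
\end{proof}

\subsection{The cancelling curve}
Let $c$ be a curve in the interior of $R$ parallel to $\partial R$, framed by $R$.

\begin{prop}\label{prop:partner}
There are framed knots $c'$ and $c^\circ$ in the interior of $p(W)$, missing the singular set, such that:
\begin{enumerate}
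\item $p^{-1}(c')$ is excellent in $W$;
\item $c$ and $c^\circ$ cobound an annulus that misses the singular set and induces their framings;
\item some homeomorphism of $\Sph^3$, equal to the identity near $p^{-1}(c)$, takes the framed link $p^{-1}(c')$ to $p^{-1}(c^\circ)$ and matches components of equal covering degree.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A\subset R$ be an annulus parallel to $c$ and disjoint from it, and let $A_1\subset R_1$ be a lift of $A$.

\emph{Step 1.} We find a tree $S\subset p(W)$, missing the singular set, with one central vertex and thirteen legs ending at points $x_0,\dots,x_{12}\in A$. We require that $p^{-1}(S)$ is excellent in $W$, and that the lifts of $x_1,\dots,x_{12}$ to $A_1$ lie on twelve different lifts of $S$. The second property is arranged by projecting generic paths from $A_1$ to the twelve lifts of the center.

The barycentric subdivisions of the two tetrahedra cut $W$ into $48$ balls. These are the lifts of the $3$-cells of a decomposition of $p(W)$ with the singular set in its $1$-skeleton. Use finger moves to make $S$ cross every interior $2$-cell at least twice. Delete a small ball around the center, and use Theorem~\ref{thm:myers}(1) to make $S$ excellent in each $3$-cell. This preserves the second property.

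Order the $24$ balls in each tetrahedron by a shelling of its subdivided boundary, so that each meets the union of its predecessors in a disk. This disk is punctured at least twice by $p^{-1}(S)$. So is its complement in the boundary of either side, because every ball has a face on the boundary of the tetrahedron. Thus Theorem~\ref{thm:myers}(2) applies at each stage. It applies once more when the two tetrahedra are glued along their four faces. Hence $p^{-1}(S)$ is excellent.

\emph{Step 2.} Push $S$ out of a collar of $p(\partial V)$, and let $U$ be the solid torus in the collar over $A$. A regular neighborhood $Z$ of $S$ outside the collar is a ball that meets $U$ in disks $B_0,\dots,B_{12}$. By Step 1, the closure $Y_1$ of $W\setminus p^{-1}(U\cup Z)$ is excellent.

Attach an abstract $2$-handle to $U$ along $A$. The result is a ball $U^+$, in which $U$ is the exterior of the cocore $\kappa$. Choose an arc $\epsilon_i$ in each $B_i$. For $i\ge1$ let $y_i\subset U$ be a small push-off of $\epsilon_i$ with the same endpoints. Let $y_0\subset U$ be a further disjoint arc such that $y_0\cup\epsilon_0$ is isotopic to the core of $U$.

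Apply Theorem~\ref{thm:kawauchi} to $\kappa\cup y_0\cup\dots\cup y_{12}$, altering only $y_1$ and keeping its name. The exterior $Y_2$ of the arcs $y_i$ in $U$ is now excellent. Deleting $y_2$ shows that $y_1\cup\epsilon_1$ is still null-homotopic in $U$. Deleting $\kappa$ shows that the loops $y_i\cup\epsilon_i$ with $i\ge1$ still bound disjoint disks in $U^+$ that miss $y_0$.

\emph{Step 3.} Let $H$ be the union of $Z$ with regular neighborhoods of $y_1,\dots,y_{12}$ in $U$. Every loop in this handlebody is null-homotopic in $U\cup Z$, so $H$ has twelve disjoint lifts. The disks from Step 2 thicken to $2$-handles $h_1,\dots,h_{12}$ that cancel the $1$-handles of $H$. So $H^+=H\cup h_1\cup\dots\cup h_{12}$ is a ball, in which $H$ is the exterior of the cocores $\kappa_i$.

Let $\alpha\subset Z$ be a small push-off of $\epsilon_0$, and put $c^\circ=y_0\cup\alpha$. This curve is parallel to $c$, and we frame it so that (2) holds. Apply Theorem~\ref{thm:kawauchi} to $\alpha\cup\kappa_1\cup\dots\cup\kappa_{12}$, altering only $\alpha$. We obtain an arc $\alpha'\subset H$ whose exterior $Y_3$ in $H$ is excellent. Put $c'=y_0\cup\alpha'$.

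To build the exterior of $p^{-1}(c')$ in $W$, first glue $p^{-1}(Y_2)$ to $Y_1$ along the lifts of $\partial U\setminus(A\cup\bigcup B_i)$, an annulus with thirteen holes. Then glue on $p^{-1}(Y_3)$ along the lifts of $\partial H$ with two holes. No component of the unglued boundary is a disk at either stage; for the part in $\partial V$ this follows from Lemma~\ref{lem:circle}(2). Theorem~\ref{thm:myers}(2) now gives (1).

\emph{Step 4.} For each $i\ge1$ there is a homeomorphism $\psi_i$ of $H^+$, fixed on the boundary, that takes $\alpha'$ to $\alpha$ and preserves $\kappa_j$ for $j\ne i$. The framings of an arc in a ball, rel endpoints, are distinguished by a linking number, which such homeomorphisms preserve. Hence all the $\psi_i$ pull back the framing of $\alpha$ to the same framing of $\alpha'$. We use it to frame $c'$. For the same reason, $\psi_i$ may be taken to be the identity on $h_j$ for $j\ne i$. It then restricts to a homeomorphism of $H\cup h_i$ that is fixed on the boundary.

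Let $U_1$ be the lift of $U$ over $A_1$. The core of $A_1$ bounds a parallel copy of $D$. Thickening that disk extends $U_1$ to a copy of $U^+$ in $\Sph^3$, which meets $W$ only in $U_1$. So the handles $h_i$ have disjoint copies in $\Sph^3$. By Step 1 they are attached to twelve different lifts of $H$, one to each.

We thus have twelve disjoint submanifolds of $\Sph^3$, the $i$th being a copy of $H\cup h_i$. They miss $p^{-1}(c)$ and meet $p^{-1}(c')$ exactly in the lifts of $\alpha'$. Applying $\psi_i$ on the $i$th and the identity elsewhere takes $p^{-1}(c')$ to $p^{-1}(c^\circ)$. The lifts of $y_0$ are fixed, so covering degrees are preserved. This proves (3).
\end{proof}

Let $L\subset\Sph^3$ be the union of $K_0$, the link $p^{-1}(c')$, and the cores of the annuli $R_i$.

\begin{lem}\label{lem:hyperbolic}
The link $L$ is hyperbolic.
\end{lem}

\begin{proof}
Let $W'$ be the exterior of $p^{-1}(c')$ in $W$. The exterior of $L$ is obtained by gluing $X$, with its cusp truncated, to $W'$ along $\Sigma$. The two copies of each $R_i$ form a boundary torus. Every component of $\Sigma$ has negative Euler characteristic. Both sides are irreducible and atoroidal, and $\Sigma$ is incompressible in each. So the union is irreducible.

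Isotope an incompressible torus to meet $\Sigma$ minimally. If it misses $\Sigma$, then it is boundary-parallel. Otherwise $\Sigma$ cuts it into incompressible annuli, none parallel into $\Sigma$. By Lemma~\ref{lem:circle}(2) and Proposition~\ref{prop:partner}(1), each is parallel to a neighborhood in $\partial V$ of a single $R_i$. No component of $\Sigma$ is an annulus, so adjacent annuli determine the same $i$. The torus can therefore be isotoped into a collar of a boundary torus, and is again boundary-parallel.

Finally, the exterior is not Seifert fibered, since otherwise $\Sigma$ would be horizontal and $W'$ would be an $I$-bundle. Thurston's hyperbolization theorem now applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}

\begin{proof}
Let $n$ be a positive multiple of $12!$. Form $\orb_n$ from $\orb$ by $1/n$ surgery on $c$ and $-1/n$ surgery on $c'$, relative to their framings. On a component of the preimage that has degree $d$, the surgery curve lifts homeomorphically to the slope $\pm1/(n/d)$. So $p$ extends over the surgery tori to a covering $M_n\to\orb_n$ by the surgered manifold.

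We first identify the result of this surgery on $\Sph^3$. By Proposition~\ref{prop:partner}(3), we may replace $c'$ by $c^\circ$. The surgery link then bounds a family of disjoint annuli, with coefficients $\pm1/(n/d)$ at the two ends of each. Such annulus twists do not change the ambient manifold \cite{Oso06}. Hence $M_n=\Sph^3\setminus K_n$ for a knot $K_n$.

Each $R_i$ contains two parallel lifts of $c$, of some degree $d_i$. Their surgeries combine to $1/(2n/d_i)$ surgery on the core of $R_i$. So $M_n$ is a Dehn filling of $\Sph^3\setminus L$, and all its slopes tend to infinity with $n$. By Lemma~\ref{lem:hyperbolic} and Thurston's Dehn filling theorem, $M_n$ is hyperbolic for large $n$, and the filling cores are geodesics whose lengths tend to zero.

The cusp of $\orb_n$ still has type $\Sph^2(3,3,3)$. Take a finite cover of $M_n$ that is regular over $\orb_n$. Some deck transformation preserves a cusp of this cover and acts on its first homology with order $3$. By Mostow--Prasad rigidity it is homotopic to an isometry. This isometry does not descend to $M_n$, because every symmetry of a knot complement preserves the longitude up to sign. So $M_n$ has hidden symmetries.

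Finally, $d_1=1$, and the disk $D$ misses all the surgery curves in $L$ other than its boundary. The surgery on $\partial D$ is thus a twist along $D$, and we may perform it last. It inserts $2n$ full twists in the two strands through $D$. So $K_n$ has a diagram with a twist region of at least $4n$ crossings. Its crossing circle is a longitude that meets the filling slope $1/(2n)$ once, and hence is isotopic to the filling core. Taking $n$ large completes the proof.
\end{proof}

\begin{rem}
These diagrams can be made twist-reduced as follows. Remove any nugatory crossings. Then lead a strand once around the chosen chain of crossings, passing over everything it meets, and do the same at each of the other original crossings. This changes neither the knot nor the crossing circle. Afterwards, two crossings share a pair of opposite regions only if both lie in the chain.

The same move can be applied to a chain of twists followed by its inverse. Twist-reducedness alone therefore does not prevent a long twist region from being spurious, which is why Theorem~\ref{thm:example} asks for a short geodesic.
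\end{rem}

\end{document}
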